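# A short proof of the replicator limit for spatial evolutionary games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-T. Chen proved that the type densities of a death–birth evolutionary game on a large weighted graph converge to a replicator equation, with Gaussian fluctuations of Wright–Fisher covariance. We give a short proof under weaker hypotheses. Both limits follow from one averaging estimate, proved with one explicit test function. We also show that an auxiliary time scale used in Chen's proof need not exist. The replicator limit holds without it, but the fluctuation limit can fail.

## 1. Introduction

### The model

Let $q$ be an irreducible reversible probability kernel with zero diagonal on a set $E$ of $N$ sites, with stationary law $\pi$. Fix a finite set $S$ of types and a real payoff matrix $\Pi$ on $S$. In a configuration $\xi\in S^E$, site $y$ has payoff $\varphi(y)=\sum_z q(y,z)\Pi(\xi(y),\xi(z))$. Site $x$ copies the type of $y$ at rate
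$$q^w(x,y,\xi)=q(x,y)\,\frac{1-w+w\varphi(y)}{1-w+w\,(q\varphi)(x)},$$
and mutates to type $\sigma$ at rate $\mu(\sigma)$. Call this process $\xi_t$ and its generator $L^{w,\mu}$. Then $L=L^{0,0}$ generates the voter model.

The density vector $p$ takes values in the simplex $\Delta$ of probability vectors on $S$. It and its martingale part are
$$p_\sigma(\xi)=\sum_x\pi(x)1_\sigma(\xi(x)),\qquad M(t)=p(\xi_t)-p(\xi_0)-\int_0^tL^{w,\mu}p(\xi_r)\,dr .$$

Let $q_t=e^{t(q-I)}$, let $g$ be the spectral gap of $q$, and put
$$d(t)=\max_x\|q_t(x,\cdot)-\pi\|_{TV},\qquad t_{\rm mix}=\inf\{t:d(t)\le 1/(2e)\}.$$
Let $\gamma$ be the mean meeting time of two independent stationary rate-one $q$-walks, and put
$$\nu=\sum_x\pi(x)^2,\qquad K=2\gamma\nu .$$

Let $(B^x_t)_{x\in E}$ be coalescing rate-one $q$-walks, with meeting times $\tau(x,y)$. Let $U_0,U_1,\dots$ be an independent stationary discrete-time $q$-chain, and write $\tau_{ij}=\tau(U_i,U_j)$.

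We consider a sequence of such models with $N\to\infty$ and with $S,\Pi$ fixed. The index is suppressed. Time is sped up by a factor $\theta$:
$$\zeta_t=\xi_{\theta t},\qquad W(t)=(\gamma/\theta)^{1/2}M(\theta t).$$

### The theorem

Call a sequence of times $s$ **intermediate** if $gs\to\infty$ and $s/\gamma\to0$. Put
$$\eta(s)=\min\{d(s),\ \sqrt K\,e^{-gs}\}.$$
The hypotheses are as follows.

**(a)** $p(\xi_0)$ converges in law to some $X_0$.

**(b)** $N\pi(x)$ is bounded away from $0$ and $\infty$, uniformly in $x$ and along the sequence.

**(c)** For some intermediate $s$, the following limits exist:
$$\begin{aligned}
\kappa_{(2,3)|0}&=\lim K\,P(\tau_{02}>s,\ \tau_{03}>s),\\
\kappa_{(0,3)|2}&=\lim K\,P(\tau_{02}>s,\ \tau_{23}>s),\\
\kappa_{0|2|3}&=\lim K\,P(\tau_{02}>s,\ \tau_{03}>s,\ \tau_{23}>s).
\end{aligned}$$

**(d)** $\theta$ is intermediate, $w\theta$ is bounded, and the finite limits $w_\infty=\lim w\theta/K$ and $\mu_\infty=\lim\theta\mu$ exist.

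The events in (c) are those used in [3, Lemma 5.4]. The indices in display (4.5) of [3] are misprinted.

For $u\in\Delta$ define
$$\begin{aligned}
R_\sigma(u)={}&(\kappa_{(2,3)|0}-\kappa_{0|2|3})\,u_\sigma\Big[\Pi(\sigma,\sigma)-\sum_a\Pi(a,a)u_a\Big]\\
&+(\kappa_{(0,3)|2}-\kappa_{0|2|3})\,u_\sigma\sum_a\big[\Pi(\sigma,a)-\Pi(a,\sigma)\big]u_a\\
&+\kappa_{0|2|3}\,u_\sigma\big[(\Pi u)_\sigma-u\cdot\Pi u\big].
\end{aligned}\tag{1}$$
In the notation of [3], this is $u_\sigma(F_\sigma+\widetilde F_\sigma-\sum_aF_au_a)$.

**Theorem.** *Assume (a)–(d).*

1. *The process $p(\zeta)$ converges in law to the solution, started at $X_0$, of*
$$\dot X=w_\infty R(X)+\mu_\infty-\mu_\infty(S)X. \tag{2}$$
*The constants in (c) do not depend on $s$, and $\kappa_{(2,3)|0}+\kappa_{(0,3)|2}-\kappa_{0|2|3}\in(0,\infty)$.*

2. *Suppose also that*
$$\eta(s)\to0\quad\text{for some intermediate } s=o(\theta). \tag{M}$$
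*Then $(p(\zeta),W)$ converges in law to $(X,W^\infty)$. Given $X_0$, the process $W^\infty$ is a continuous centered Gaussian martingale with*
$$\langle W^\infty_\sigma,W^\infty_{\sigma'}\rangle_t=\int_0^tX_\sigma(r)\big[\delta_{\sigma\sigma'}-X_{\sigma'}(r)\big]\,dr .$$

### Previous results

Ohtsuki and Nowak [10] derived a replicator equation on regular graphs by pair approximation. Cox and Durrett [5] proved an ODE limit on tori of dimension at least three. The general result is Chen's Theorem 2.2 in [3], which builds on Chen, Choi and Cox [4]. I know of no other proof of it.

Chen calls a sequence $s$ **slow** if $s\to\infty$, $s/\gamma\to0$, $Ke^{-ts}\to0$ for all $t>0$, and
$$Ke^{-gs}\to0\qquad\text{or}\qquad \frac{t_{\rm mix}}{s}\big[1+\log^+(\gamma/t_{\rm mix})\big]\to0. \tag{3}$$
His theorem assumes (a)–(d) with "slow" in place of "intermediate". For part 2 it also assumes $K/\theta\to0$. His proof fixes an auxiliary slow sequence $s=o(\theta)$ throughout [3, (5.1)].

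**These assumptions imply ours**, because every slow $s$ is intermediate and has $\eta(s)\to0$. Under the first alternative in (3), this follows because $K$ is bounded below (Lemma 1). Under the second, it follows from the standard bounds $1/g\le t_{\rm mix}$ and $d(kt_{\rm mix})\le e^{-k}$ for $k\in\mathbb N$ [2, Ch. 4].

One qualification is needed. Chen asserts that a slow $s=o(\theta)$ can always be chosen, and does not list this among his hypotheses. That assertion is incorrect in general.

- Our part 1 does not need this sequence, so it contains his first statement exactly as printed.
- Our part 2 contains his second statement whenever this sequence exists. Section 5 shows that the statement is false if the proviso is simply omitted.

Condition (M) is automatic under the second alternative in (3) for $\theta$: take $s=\sqrt{t_{\rm mix}\theta}$. It is also automatic if $\log(2+K)=o(g\theta)$, and so whenever $K$ is bounded: take $s=\sqrt{\theta\log(2+K)/g}$.

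### What is new

The main contribution is a shorter proof. The replacements are as follows.

| In [3] | Here |
|---|---|
| Exponential approximation theorems, Laplace transforms and Helly selection (Prop. 4.2) | The Poincaré and Cauchy–Schwarz inequalities (Lemma 1) |
| A renewal recursion and two inductions (Lemmas 4.3, 5.2; Props. 4.4, 4.5) | One last-exit inequality (Lemma 2) |
| An $L^2$ decorrelation inequality, a Duhamel comparison and duality with mutation (Props. 5.1, 5.3, 6.1) | One test function (Proposition 3, Step 1) |
| Tightness estimates and identification of limit points (Lemma 5.5, §5.2) | Gronwall's inequality and the martingale central limit theorem |

The hypotheses are also weaker. Part 1 needs no mixing assumption beyond $g\theta\to\infty$, and the condition $K/\theta\to0$ turns out to be automatic.

The test function is an instance of the perturbed test function method of Kurtz [8] and Papanicolaou, Stroock and Varadhan [11]. Step 2 of Proposition 3 follows the idea of [4, Prop. 6.1] and [3, Lemma 5.4]. The algebra identifying the drift is as in [3].

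Besides elementary facts about finite Markov chains and martingales, the proof uses two textbook results.

- **Voter duality** [9, Ch. V]. For the voter model started at $\xi$, the configuration at time $t$ has the law of $(\xi(B^x_t))_{x\in E}$.
- **Martingale central limit theorem** [6, Thm. 7.1.4]. Consider square-integrable vector martingales started at $0$, with jumps bounded by constants tending to $0$. Suppose their predictable covariations are continuous and converge in probability, at each time, to a continuous deterministic function. Then the martingales converge in law to the continuous centered Gaussian martingale with that covariation.

Below, $C$ denotes a constant independent of the index and the initial configuration, and estimates hold for large $N$. Since $g\le2$, intermediate sequences tend to infinity. In particular, (d) gives $w\to0$.

## 2. Meeting times

Let $(V,V')$ be independent of the walks, with
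$$P(V=x,V'=y)=\pi(x)^2q(x,y)/\nu,$$
and put $\psi(t)=P(\tau(V,V')>t)$. By (b), $\nu\to0$, and the laws of $(V,V')$ and $(U_0,U_1)$ are within a constant factor of each other.

**Lemma 1.** *We have $(1-\nu)^2/2\le K\le 2/g$. If $s$ is intermediate, then*
$$\frac Ks\int_0^s\psi(r)\,dr\to1\qquad\text{and}\qquad K\psi(s)\to1 .$$

*Proof.* Let $Z$ be a pair of independent stationary walks. Its generator $G$ is reversible for $\pi\otimes\pi$ and has gap $g$. Let $\tau_*$ be the meeting time of the pair, and put $\rho(t)=P(\tau_*\le t)$.

The function $v_t(x,y)=P(\tau(x,y)>t)$ vanishes on the diagonal and satisfies $\partial_tv_t=Gv_t$ off it. Since $Gv_t$ has mean zero,
$$\rho'(t)=\sum_x\pi(x)^2\,Gv_t(x,x)=2\nu\psi(t).$$
This gives the known identity (see [4])
$$\rho(t)=\nu+2\nu\int_0^t\psi(r)\,dr. \tag{4}$$
Hence $\gamma\ge\int_0^\infty(1-\nu-2\nu t)^+dt=(1-\nu)^2/(4\nu)$, which is the lower bound on $K$.

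The function $f(x,y)=E\,\tau(x,y)$ has mean $\gamma$, vanishes on the diagonal, and satisfies $-Gf=1$ off it. So $\langle f,-Gf\rangle=\gamma$, and the Poincaré inequality gives $\operatorname{Var}f\le\gamma/g$. By the Markov property and stationarity,
$$E[\tau_*\wedge t]=\gamma-E[f(Z_t);\tau_*>t]=E[f(Z_t);\tau_*\le t].$$
Cauchy–Schwarz now yields
$$\big|\gamma\rho(t)-E[\tau_*\wedge t]\big|\le\sqrt{\gamma\rho(t)/g}. \tag{5}$$
This is our substitute for the exponential approximation of Aldous and Brown [1]. At $t=0$ it gives $\gamma\nu\le1/g$, the upper bound on $K$.

Now let $s$ be intermediate and put $\alpha=\gamma\rho(s)/s$. Since $s(1-\rho(s))\le E[\tau_*\wedge s]\le s$, inequality (5) gives
$$|\alpha-1|\le \alpha s/\gamma+\sqrt{\alpha/(gs)}=o(1+\alpha).$$
Thus $\alpha\to1$. Since $K/s\le2/(gs)\to0$, identity (4) gives the first limit.

For the second, apply the first to $s$ and $2s$ in the inequalities
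$$\frac Ks\int_s^{2s}\psi\le K\psi(s)\le \frac Ks\int_0^s\psi .\qquad\blacksquare$$

**Lemma 2.** *For $0\le i<j\le3$ and every interval $I\subset(0,\infty)$,*
$$P(\tau_{ij}\in I)\le C\,P\big(\tau(V,V')\in 1+I\big).$$

*Proof.* For $x\ne y$, let $r_k(x,y)$ be the probability that the discrete chain goes from $x$ to $y$ in $k$ steps without returning to $x$. Decomposing at the last visit to $x$ gives
$$P(U_i=x,U_j=y)\le\pi(x)\sum_{k=1}^3r_k(x,y).$$

Given $V=x$, the site $V'$ is one $q$-step from $x$. Suppose that during $[0,1]$ the walk from $V$ stays put, while the walk from $V'$ makes $k-1$ jumps and avoids $x$. Summing over $k\le 3$ gives
$$P(B^V_1=x,B^{V'}_1=y)\ge\frac{\pi(x)^2}{\nu}\sum_{k=1}^3\frac{e^{-2}}{(k-1)!}\,r_k(x,y).$$

By (b), the first probability is at most $C$ times the second. Multiply by $P(\tau(x,y)\in I)$, sum over $x\neq y$, and use the Markov property at time $1$. $\blacksquare$

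The two lemmas give, for all $r\ge0$ and all intermediate $s\le s'$,
$$P(\tau_{ij}>r)\le C\psi(r),\qquad K\,P(s<\tau_{ij}\le s')\to0. \tag{6}$$
The minimum and maximum of two intermediate sequences are intermediate. Hence the limits in (c) are finite and are the same for every intermediate $s$. It also follows that (c) always holds along a subsequence.

By inclusion–exclusion,
$$\kappa_{(2,3)|0}+\kappa_{(0,3)|2}-\kappa_{0|2|3}=\lim K\,P(\tau_{02}>s).$$
To see that this is positive, start two walks at the distinct sites $U_0,U_1$. Their first jump occurs at rate $2$, and by reversibility it leaves them with the law of $(U_0,U_2)$. Therefore
$$\psi(2s)/C\le P(\tau_{01}>2s)\le P(\tau_{02}>s)+e^{-2s}.$$
Here $K\psi(2s)\to1$ and $Ke^{-2s}\le1/(gs)\to0$. This proves the Theorem's assertions about the constants.

## 3. The averaging estimate

Let $(Y_1,Y_2,Y_3)$ be either $(U_0,U_2,U_3)$ or $(V,V',V')$. Fix a function $h:S^3\to\mathbb R$ with $h(a,a,c)=0$ for all $a,c$, and put
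$$H(\xi)=E\,h\big(\xi(Y_1),\xi(Y_2),\xi(Y_3)\big).$$

For $u\in\Delta$, run the coalescing walks from $Y_1,Y_2,Y_3$ for time $s$, and give each remaining walker an independent type with law $u$. Let $\chi_i$ be the type of the walker that came from $Y_i$, and put
$$\widehat H_s(u)=E\,h(\chi_1,\chi_2,\chi_3).$$

**Proposition 3.** *Assume (b) and (d), and let $s=o(\theta)$ be intermediate. For each $T<\infty$, uniformly in the initial configuration,*
$$E\sup_{t\le T}\left|\int_0^tK\big[H(\zeta_r)-\widehat H_s(p(\zeta_r))\big]\,dr\right|\le C\eta(s)+o(1).$$

*Proof.* By linearity we may assume $0\le h\le1$. Write $\tau=\tau(Y_1,Y_2)$ and $H_r=e^{rL}H$. Duality and the assumption on $h$ give
$$H_r(\xi)=E\big[h\big(\xi(B_r^{Y_1}),\xi(B_r^{Y_2}),\xi(B_r^{Y_3})\big);\ \tau>r\big]. \tag{7}$$

**Step 1: replace $H$ by $H_{2s}$.** For a function $f$ on $S^E$, define the sum of its single-site oscillations (Liggett's triple norm [9]):
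$$[f]=\sum_x\max\{|f(\xi)-f(\xi')|:\ \xi=\xi'\text{ off }x\}.$$
Changing $\xi(x)$ affects the integrand in (7) only if $\tau>r$ and one of the three walks is at $x$. Hence
$$0\le H_r\le P(\tau>r),\qquad [H_r]\le3P(\tau>r).$$

Let $\mathcal A=\theta L^{w,\mu}$ be the generator of $\zeta$. Since $|q^w-q|\le Cwq$,
$$\|\mathcal Af-\theta Lf\|_\infty\le C\theta\big(w+\mu(S)\big)[f]\le C[f].$$

Define
$$\Psi=\frac K\theta\int_0^{2s}H_r\,dr,\qquad \varepsilon=\frac K\theta\int_0^{2s}P(\tau>r)\,dr .$$
Then $0\le\Psi\le\varepsilon$ and $[\Psi]\le3\varepsilon$. By (6) and Lemma 1, $\varepsilon\le Cs/\theta\to0$. Since $LH_r=\partial_rH_r$,
$$\mathcal A\Psi=KH_{2s}-KH+O(\varepsilon). \tag{8}$$
In particular $\mathcal A\Psi\le C$, because $H\ge0$ and $KH_{2s}\le CK\psi(2s)$.

Consider the martingale
$$\mathcal N_t=\Psi(\zeta_t)-\Psi(\zeta_0)-\int_0^t\mathcal A\Psi(\zeta_r)\,dr.$$
Up to sign, it is also the martingale associated with $\Phi=\varepsilon-\Psi$, which takes values in $[0,\varepsilon]$. Therefore
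$$\begin{aligned}
E\mathcal N_T^2&=E\int_0^T\big(\mathcal A(\Phi^2)-2\Phi\,\mathcal A\Phi\big)(\zeta_r)\,dr\\
&=E\big[\Phi^2(\zeta_T)-\Phi^2(\zeta_0)\big]+2E\int_0^T(\Phi\,\mathcal A\Psi)(\zeta_r)\,dr\ \le\ \varepsilon^2+2CT\varepsilon .
\end{aligned}$$
By (8) and Doob's inequality,
$$E\sup_{t\le T}\left|\int_0^tK(H-H_{2s})(\zeta_r)\,dr\right|\le C\sqrt\varepsilon\to0. \tag{9}$$

**Step 2: replace $H_{2s}$ by $\widehat H_s\circ p$.** Fix $\xi$. In (7) with $r=2s$, let the walkers remaining at time $s$ continue independently, without coalescing. This changes the outcome only if a coalescence would have occurred during $(s,2s]$. By (6) and Lemma 1, that has probability $o(1/K)$.

Given their positions at time $s$, the remaining walkers now read independent types from $\xi$ at time $2s$. A walker at $z$ reads a type with law
$$\lambda_z(\sigma)=\sum_yq_s(z,y)1_\sigma(\xi(y)).$$
Replacing each $\lambda_z$ by $p(\xi)$ gives exactly $\widehat H_s(p(\xi))$. In both cases $h$ vanishes on $\{\tau\le s\}$. So, with $\delta(z)=\|\lambda_z-p(\xi)\|_{TV}$,
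$$K\big|H_{2s}(\xi)-\widehat H_s(p(\xi))\big|\le o(1)+K\sum_{i=1}^3E\big[\delta(B^{Y_i}_s);\ \tau>s\big].$$

We bound the last term in two ways, using $P(\tau>s)\le C/K$. First, $\delta\le d(s)$, so the term is at most $Cd(s)$. Second, $\|\delta\|_{L^2(\pi)}\le Ce^{-gs}$ and the law of $B_s^{Y_i}$ is at most $C\pi$. By Cauchy–Schwarz the term is therefore at most $C\sqrt K e^{-gs}$.

The right side is thus at most $C\eta(s)+o(1)$, uniformly in $\xi$. Together with (9), this proves the proposition. $\blacksquare$

## 4. Proof of the Theorem

It suffices to treat initial laws for which $p(\xi_0)$ is deterministic and convergent. In general, realize the convergence in (a) almost surely by Skorokhod's representation, apply this case to the conditional laws given $p(\xi_0)$, and use bounded convergence.

For part 1, take $s=\sqrt{\theta/g}$, which is intermediate and $o(\theta)$. For part 2, take $s$ from (M).

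**The noise.** Apply Proposition 3 with $(V,V',V')$ and
$$h(a,b,c)=\tfrac12\big(1_\sigma(b)-1_\sigma(a)\big)\big(1_{\sigma'}(b)-1_{\sigma'}(a)\big).$$
Then $\widehat H_s(u)=\psi(s)\,u_\sigma(\delta_{\sigma\sigma'}-u_{\sigma'})$.

A change from type $a$ to type $b$ at $x$ changes $p_\sigma$ by $\pi(x)(1_\sigma(b)-1_\sigma(a))$. Summing products of these jumps against their rates gives
$$\langle W_\sigma,W_{\sigma'}\rangle_t=\int_0^tKH(\zeta_r)\,dr+O\big(tK(w+\mu(S))\big).$$
By Lemma 1, $K(w+\mu(S))\le C/(g\theta)\to0$ and $K\psi(s)\to1$. Hence
$$E\sup_{t\le T}\left|\langle W_\sigma,W_{\sigma'}\rangle_t-\int_0^tp_\sigma(\zeta_r)\big[\delta_{\sigma\sigma'}-p_{\sigma'}(\zeta_r)\big]dr\right|\le C\eta(s)+o(1). \tag{10}$$
Since $\eta\le1$, Doob's inequality gives, even without (M),
$$E\sup_{t\le T}|M(\theta t)|^2\le C\theta/\gamma\to0. \tag{11}$$

**The drift.** Uniformly in $x,y,\xi$,
$$q^w(x,y,\xi)=q(x,y)\big[1+w\big(\varphi(y)-q\varphi(x)\big)+O(w^2)\big].$$
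Both $q^w$ and $q$ are stochastic, and $q$ is reversible. So the copying part of $L^{w,\mu}p_\sigma(\xi)$ equals
$$\sum_{x,y}\pi(x)\big[q^w(x,y,\xi)-q(x,y)\big]1_\sigma(\xi(y))
=w\sum_y\pi(y)1_\sigma(\xi(y))\,(\varphi-q^2\varphi)(y)+O(w^2).$$
The last sum is $H(\xi)$ for the triple $(U_0,U_2,U_3)$ and the function
$$h(a,b,c)=\big(1_\sigma(b)-1_\sigma(a)\big)\Pi(b,c).$$
Since $\theta w^2\to0$, we obtain, uniformly in $\xi$,
$$\mathcal Ap_\sigma=w\theta H+\mu_\infty(\sigma)-\mu_\infty(S)p_\sigma+o(1). \tag{12}$$

To compute $\widehat H_s(u)$, let $a,b,c$ be independent with law $u$. On $\{\tau_{02}>s\}$ there are three possibilities at time $s$.

- The walks from $U_2$ and $U_3$ have coalesced. The conditional mean is $E\,h(a,b,b)=u_\sigma[\Pi(\sigma,\sigma)-E\,\Pi(b,b)]$.
- The walks from $U_0$ and $U_3$ have coalesced. It is $E\,h(a,b,a)=u_\sigma E[\Pi(\sigma,a)-\Pi(a,\sigma)]$.
- All three walks are distinct. It is $E\,h(a,b,c)=u_\sigma[(\Pi u)_\sigma-u\cdot\Pi u]$.

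By (c) and (6), the probabilities of these cases, multiplied by $K$, converge to the three coefficients in (1). Thus $K\widehat H_s\to R_\sigma$ uniformly on $\Delta$.

Multiply the estimate of Proposition 3 by the bounded factor $w\theta/K$. The error tends to zero even without (M), because
$$\frac{w\theta}{K}\,\eta(s)\le\frac{w\theta}{\sqrt K}\,e^{-gs}\le Ce^{-gs}\to0 .$$
Let $\beta$ be the vector field in (2). With (11) and (12), we conclude that
$$E\sup_{t\le T}\left|p(\zeta_t)-p(\zeta_0)-\int_0^t\beta(p(\zeta_r))\,dr\right|\to0. \tag{13}$$

**Conclusion.** The field $\beta$ is polynomial. On $\Delta$ its coordinates sum to zero, and $\beta_\sigma(u)\ge0$ when $u_\sigma=0$. So (2) has a unique global solution in $\Delta$. By (13) and Gronwall's inequality,
$$E\sup_{t\le T}|p(\zeta_t)-X(t)|\to0.$$
This proves part 1.

Under (M), estimate (10) now shows that $\langle W_\sigma,W_{\sigma'}\rangle_t$ converges in probability to $\int_0^tX_\sigma(\delta_{\sigma\sigma'}-X_{\sigma'})\,dr$. The jumps of each $W_\sigma$ are at most
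$$\sqrt{\gamma/\theta}\,\max_x\pi(x)\le\sqrt{\gamma\nu/\theta}\le(g\theta)^{-1/2}\to0 .$$
The martingale central limit theorem gives $W\Rightarrow W^\infty$. The convergence is joint with that of $p(\zeta)$, since $X$ is deterministic here. This proves part 2. $\blacksquare$

## 5. The auxiliary time scale cannot be omitted

This section is not needed for the proof above.

**Proposition 4.** *There are voter models ($w=0$, $\mu=0$) satisfying (a)–(d), with $\theta$ slow and $K/\theta\to0$, for which the conclusion of part 2 fails.*

The idea is to generate almost all the noise in a small region that starts with a single type.

*Proof.* Take connected 3-regular graphs on $m\to\infty$ vertices whose simple random walks have spectral gap at least a fixed $\lambda\in(0,1]$. Such expanders exist [7], and $m$ is necessarily even. Fix a root. Replace each vertex by a *fibre* of $m^3$ sites, so that $N=m^4$. Split each fibre other than the root fibre into pairs of *twins*.

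Let $q=m^{-2}q'+(1-m^{-2})q''$, where:

- $q'$ jumps to a uniform site in a uniform neighbouring fibre;
- $q''$ jumps to the twin or, in the root fibre, to a uniform other site of that fibre.

The kernel $q$ is symmetric and irreducible with zero diagonal, so $\pi$ is uniform. Comparing Dirichlet forms with $q'$ gives $g\ge\lambda m^{-2}$. Put $\theta=2\lambda^{-1}m^2\log m$. Then $e^{-g\theta}\le m^{-2}$, and $\gamma\ge m^4/C$ by Lemma 1. Hence $\theta$ is intermediate.

**The hypotheses hold.** With probability $(1-m^{-2})/m$, the sites $V,V'$ are distinct sites of the root fibre. Two walks that are neither equal nor twins become equal or twins at rate at most $4/m^3$. Since $\theta/m^3\to0$, we get $\psi(\theta)\ge(1-o(1))/m$. Lemma 1 then gives
$$K\le(1+o(1))\,m .$$
It follows that $\theta$ is slow and $K/\theta\to0$. By (6), we may pass to a subsequence along which (c) holds for every intermediate sequence.

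Let $S=\{0,1\}$. Start with type $1$ on exactly half of the fibres and type $0$ on the rest. Include in the first half all fibres within distance $\frac12\log m$ of the root; there are at most $3\sqrt m$ of these. Then $X\equiv(\frac12,\frac12)$, and the conclusion of part 2 would give $W_1(t)\Rightarrow N(0,t/4)$.

**The variance is too small.** By the covariation formula of Section 4 and duality,
$$E\,W_1(t)^2=\frac K2\int_0^tP\big(\xi_0(B^V_{\theta r})\ne\xi_0(B^{V'}_{\theta r})\big)\,dr .$$

Suppose $V$ is outside the root fibre. Except with probability at most $2m^{-2}$, both the step from $V$ to $V'$ and the first jump of the pair are $q''$-steps. The walks then coalesce without ever seeing different types.

Suppose instead that $V$ is in the root fibre, which has probability $1/m$. To see different types by time $\theta t$, the walks need more than $\frac12\log m$ steps of kind $q'$, counting the step from $V$ to $V'$. The expected number of such steps is at most $m^{-2}(1+2\theta t)$. By Markov's inequality, the conditional probability is at most $8t/\lambda+o(1)$.

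Combining the two cases,
$$E\,W_1(t)^2\le\frac{Kt}{2}\left[\frac2{m^2}+\frac{8t/\lambda+o(1)}{m}\right]\le\frac{4t^2}{\lambda}+o(1).$$
Convergence in law to $N(0,t/4)$ would force $\liminf E\,W_1(t)^2\ge t/4$. This is impossible for $0<t<\lambda/16$. $\blacksquare$

By part 2 of the Theorem, this example admits no slow sequence $s=o(\theta)$.
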